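\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstar}{$\mathrm{C}^*$}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[KMS states on branching trees]{KMS states on uniform Roe algebras of branching trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

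\begin{abstract}
We give a short, self-contained proof of the phase transition theorem of Braga and Exel for the uniform Roe algebra of the $n$-branching tree. There is no KMS state for $\beta<\log(n)$, and the Gibbs state is the only one for $\beta>\log(n)$. For $\beta=\log(n)$, each extreme KMS state is supported on a branch, and each branch supports exactly $2^{2^{\aleph_0}}$ of them. We obtain the count directly from the Gibbs states, which concentrate on pairwise disjoint sets along an explicit sequence of temperatures. Neither Higson coronas nor invariant subsets of the Stone--\v{C}ech compactification are needed. The same observation yields a stronger form of the chaotic convergence of the Gibbs states.
\end{abstract}

\section{Introduction}

The uniform Roe algebra of a metric space is a \cstar-algebra that records the geometry of the space at large scales. It originates in Roe's work on index theory (\cite{Roe}), and it also serves as an algebra of observables in mathematical physics. Once such an algebra is given a time evolution, one may ask for its equilibrium states, or KMS states, and for the way they vary with the inverse temperature $\beta$.

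Braga and Exel took up this question in \cite{BE}, and flows on these algebras have since been studied further in \cite{BBE,Braga}. The theory developed in \cite{BE} culminates in a theorem describing a phase transition on the $n$-branching tree. The purpose of this note is to prove that theorem by a direct argument. We first recall the notions in its statement.

\subsection{Uniform Roe algebras and branching trees}
A metric space $(X,d)$ is \emph{uniformly locally finite} (\emph{u.l.f.}) if, for every $r>0$, the cardinalities of its balls of radius $r$ have a finite upper bound. Let $(\delta_x)_{x\in X}$ be the standard basis of $\ell_2(X)$. A bounded operator $a$ on $\ell_2(X)$ has entries $a_{x,y}=\langle a\delta_y,\delta_x\rangle$, and it has \emph{propagation at most $r$} if $a_{x,y}=0$ whenever $d(x,y)>r$.

\begin{definition}
The \emph{uniform Roe algebra} $\cstu(X)$ of a u.l.f.\ metric space $X$ is the norm closure of the set of bounded operators of finite propagation.
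\end{definition}

This algebra contains the projection $\chi_A$ onto $\ell_2(A)$ for every $A\subseteq X$. It also contains the matrix units $e_{x,y}=\langle\,\cdot\,,\delta_y\rangle\delta_x$, whose closed linear span is the ideal $\cK(\ell_2(X))$ of compact operators.

For $n\in\N=\{1,2,\ldots\}$, the \emph{$n$-branching tree} $T_n$ is the set of finite words in the letters $1,\ldots,n$, including the empty word $\emptyset$. We write $|x|$ for length and $x^\smallfrown y$ for concatenation. Each word $x$ is joined by an edge to $x^\smallfrown 1,\ldots,x^\smallfrown n$, and $T_n$ carries the path metric. A \emph{branch} is an element $\bar x$ of $[T_n]=\{1,\ldots,n\}^\N$, and $\bar x|m$ is the word formed by its first $m$ letters. For $w\in T_n$, let
\[p_w=\chi_{w^\smallfrown T_n}\]
be the projection associated with the words that begin with $w$. A state $\varphi$ on $\cstu(T_n)$ is \emph{supported on} $\bar x\in[T_n]$ if $\varphi(p_{\bar x|m})=1$ for all $m\in\N$.

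\subsection{Flows and KMS states}
Let $h\colon X\to\R$ be \emph{coarse}, that is, $\sup_{d(x,y)\leq r}|h(x)-h(y)|<\infty$ for every $r>0$. Conjugation by the diagonal unitaries $e^{ith}$ defines the flow $\sigma_h$ on $\cstu(X)$:
\begin{equation}\label{EqFlow}
\sigma_{h,t}(a)_{x,y}=e^{it(h(x)-h(y))}a_{x,y}\qquad(t\in\R).
\end{equation}
An element $b$ is \emph{analytic} if $t\mapsto\sigma_{h,t}(b)$ has an entire extension $z\in\C\mapsto\sigma_{h,z}(b)\in\cstu(X)$.

\begin{definition}
Let $\beta\in\R$. A state $\varphi$ on $\cstu(X)$ is \emph{$(\sigma_h,\beta)$-KMS} if
\[\varphi(ba)=\varphi(a\sigma_{h,i\beta}(b))\]
whenever $a,b\in\cstu(X)$ and $b$ is analytic.
\end{definition}

For fixed $\beta$, these equations define a weak$^*$-compact convex set of states. Its extreme points are the \emph{extreme} $(\sigma_h,\beta)$-KMS states. We call a state \emph{strongly continuous} if it is continuous on bounded sets for the strong operator topology. This is the sense in which the term applies to Gibbs states in \cite{BE}.

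\subsection{Main result}
We prove the following theorem in full.\footnote{Results of \cite{BE} are numbered as in its arXiv version. They are cited for credit and comparison only, and none is assumed in a proof.}

\begin{theorem}[{\cite[Theorem 1.12]{BE}}]\label{ThmMain}
Let $n\in\N$ and define $h\colon T_n\to\R$ by $h(x)=|x|$. The algebra $\cstu(T_n)$ admits a $(\sigma_h,\beta)$-KMS state exactly when $\beta\geq\log(n)$. Furthermore:
\begin{enumerate}
\item If $\beta>\log(n)$, there is only one such state, and it is strongly continuous.
\item If $\beta=\log(n)$, every such state is zero on $\cK(\ell_2(T_n))$. Every extreme one is supported on some branch, and every branch supports exactly $2^{2^{\aleph_0}}$ extreme ones.
\end{enumerate}
\end{theorem}

The only earlier proof we know is the original one. It factors KMS states through $\ell_\infty(T_n)$ and characterizes them by partial translations (\cite[Theorems 1.5 and 2.5]{BE}). It then takes from Chou (\cite{Chou69}) a family of $2^{2^{\aleph_0}}$ disjoint closed invariant subsets of the Stone--\v{C}ech compactification of $T_n$, and transports a KMS state to each of them (\cite[Theorem 5.6]{BE}). Extreme states are attached to branches by means of the uniform Roe corona and the Higson corona. Finally, a pigeonhole argument finds one branch with the right number of states, and isometries of the tree move these states to the other branches (\cite[Theorem 5.14]{BE}).

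We replace these steps by one computation. In the Gibbs state at inverse temperature $\log(n)+\varepsilon$, the words of length at least $m$ have mass $e^{-m\varepsilon}$. So, for $\varepsilon=1/(2k)!$, nearly all the mass lies between the levels $(2k-1)!$ and $(2k+1)!$. These shells are disjoint, and hence limits along different ultrafilters are carried by disjoint sets. This remains true after conditioning on the subtrees along any prescribed branch. Each branch therefore gives $2^{2^{\aleph_0}}$ disjoint nonempty closed faces of the set of KMS states, and each face has an extreme point.

Beyond elementary analysis and operator theory, we use the theorems of Banach--Alaoglu and Krein--Milman, and Posp\'{\i}\v{s}il's theorem that there are $2^{2^{\aleph_0}}$ nonprincipal ultrafilters on $\N$ (\cite{Pospisil}).

Several ingredients come from earlier work. The computation in Lemma \ref{LemmaUnits} is standard for Toeplitz--Cuntz algebras (see \cite{LN}), and a version of it appears in \cite[Theorem 5.4]{BE}. Lemma \ref{LemmaCut} is the usual cutting of a KMS state by a central element, as in \cite[Section 3]{BE}. Braga and Exel already condition limits of Gibbs states to obtain one extreme state on each branch (\cite[Corollaries 5.10 and 5.11]{BE}), and they use a union of shells to tell two such limits apart (\cite[Theorem 5.15]{BE}). Counting ultrafilter limits of disjointly supported states is a device used by Chou for invariant means (\cite{Chou70}; see also \cite{Hopfensperger}). What we add is that this device applies to the Gibbs states themselves and survives conditioning, so the count and the localization are obtained together.

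\subsection{Applications}
It is shown in \cite[Theorem 5.15]{BE} that the Gibbs states of $T_n$ have at least two cluster points as $\beta$ decreases to $\log(n)$, a phenomenon called \emph{chaotic convergence}. Our proof exhibits $2^{2^{\aleph_0}}$ cluster points along the way. In Section \ref{SectionAppl}, which is not needed for Theorem \ref{ThmMain}, we note that the same holds for every u.l.f.\ space whose partition function diverges at its critical inverse temperature.

\section{Basics on KMS states on branching trees}

\begin{assumption}\label{Assumption}
In this section and the next, $n\in\N$ is fixed, $h(x)=|x|$ for $x\in T_n$, and $\sigma=\sigma_h$. All states are states on $\cstu(T_n)$.
\end{assumption}

\subsection{KMS states on the compact operators}
The KMS condition determines the value of a state on every matrix unit.

\begin{lemma}\label{LemmaUnits}
If $\varphi$ is a $(\sigma,\beta)$-KMS state, then
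\[\varphi(e_{x,x})=(1-ne^{-\beta})e^{-\beta|x|}\quad\text{and}\quad\varphi(e_{x,y})=0\ \text{ for }x\neq y.\]
In particular, $\beta\geq\log(n)$, and $\varphi$ vanishes on $\cK(\ell_2(T_n))$ if $\beta=\log(n)$.
\end{lemma}

\begin{proof}
For $1\leq j\leq n$, define an isometry of propagation $1$ by $v_j\delta_x=\delta_{x^\smallfrown j}$. Since $\sigma_t(v_j)=e^{it}v_j$, it is analytic and $\varphi(v_jv_j^*)=e^{-\beta}\varphi(v_j^*v_j)=e^{-\beta}$. Every nonempty word has exactly one last letter, so
\[\varphi(e_{\emptyset,\emptyset})=\varphi\Big(1-\sum_{j=1}^nv_jv_j^*\Big)=1-ne^{-\beta}.\]
Likewise, $\sigma_t(e_{x,\emptyset})=e^{it|x|}e_{x,\emptyset}$ gives
\[\varphi(e_{x,y})=\varphi(e_{x,\emptyset}e_{\emptyset,y})=e^{-\beta|x|}\varphi(e_{\emptyset,y}e_{x,\emptyset}).\]
The last product is $e_{\emptyset,\emptyset}$ if $x=y$ and $0$ otherwise, which proves the formulas. Positivity forces $ne^{-\beta}\leq1$. If equality holds, $\varphi$ is zero on all matrix units, and hence on their closed linear span.
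\end{proof}

\subsection{Strongly continuous KMS states}
For $\beta>\log(n)$, define the \emph{Gibbs state}
\[\varphi_\beta(a)=(1-ne^{-\beta})\sum_{x\in T_n}e^{-\beta|x|}a_{x,x}.\]
There are $n^j$ words of length $j$. Summing geometric series shows that $\varphi_\beta$ is a state and that
\begin{equation}\label{EqMass}
\varphi_\beta(\chi_{\{x\,:\,|x|\geq m\}})=(ne^{-\beta})^m\quad\text{and}\quad\varphi_\beta(p_w)=e^{-\beta|w|}
\end{equation}
for all $m\in\N$ and $w\in T_n$.

\begin{proposition}\label{PropGibbs}
For $\beta>\log(n)$, the state $\varphi_\beta$ is strongly continuous and is the only $(\sigma,\beta)$-KMS state.
\end{proposition}

\begin{proof}
The series defining $\varphi_\beta$ has strongly continuous terms and converges uniformly on bounded sets, so $\varphi_\beta$ is strongly continuous. If $b$ is analytic, then \eqref{EqFlow} and the identity theorem give $\sigma_{i\beta}(b)_{x,y}=e^{-\beta(|x|-|y|)}b_{x,y}$. Hence, for every $a\in\cstu(T_n)$,
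\begin{equation}\label{EqGibbsKMS}
\sum_{x,y}e^{-\beta|x|}b_{x,y}a_{y,x}=\sum_{x,y}e^{-\beta|y|}a_{y,x}\sigma_{i\beta}(b)_{x,y}.
\end{equation}
The sums converge absolutely, because $\sum_y|b_{x,y}a_{y,x}|\leq\|a\|\|b\|$ for each $x$. Thus $\varphi_\beta(ba)=\varphi_\beta(a\sigma_{i\beta}(b))$.

Now let $\varphi$ be any $(\sigma,\beta)$-KMS state and put $q_m=\chi_{\{x\,:\,|x|<m\}}$. By Lemma \ref{LemmaUnits}, $\varphi(q_maq_m)=\varphi_\beta(q_maq_m)$ for all $a$. In particular, both states take the value $(ne^{-\beta})^m$ at $1-q_m$. Writing $a-q_maq_m=(1-q_m)a+q_ma(1-q_m)$ and applying the Cauchy--Schwarz inequality to each state, we get
\[|\varphi(a)-\varphi_\beta(a)|\leq4\|a\|(ne^{-\beta})^{m/2}.\]
Letting $m\to\infty$ gives $\varphi=\varphi_\beta$.
\end{proof}

\section{KMS states vanishing on the compacts}

Throughout this section, $\beta_0=\log(n)$ and $K$ is the set of $(\sigma,\beta_0)$-KMS states. By Lemma \ref{LemmaUnits}, all of them vanish on the compact operators.

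\subsection{Localization of KMS states}
A state in $K$ can be conditioned on a subtree or on its complement.

\begin{lemma}\label{LemmaCut}
Let $\varphi\in K$, $w\in T_n$, and $q\in\{p_w,1-p_w\}$. If $\varphi(q)>0$, then
\[\varphi^q(a)=\frac{\varphi(aq)}{\varphi(q)}\]
defines an element of $K$.
\end{lemma}

\begin{proof}
Suppose $a$ has propagation at most $r$. If $(qa-aq)_{x,y}\neq0$, then $d(x,y)\leq r$ and exactly one of $x,y$ begins with $w$. The path from $x$ to $y$ then passes through $w$, so both points lie in the finite ball of radius $r$ about $w$. Thus $qa-aq$ has finite rank. By density, $qa-aq$ is compact for every $a\in\cstu(T_n)$.

As $\varphi$ vanishes on the compacts, $\varphi(aq)=\varphi(qaq)$, so $\varphi^q$ is a state. For the same reason, if $b$ is analytic, then
\[\varphi(baq)=\varphi(aq\sigma_{i\beta_0}(b))=\varphi(a\sigma_{i\beta_0}(b)q).\qedhere\]
\end{proof}

\begin{proposition}\label{PropBranch}
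Every extreme point $\varphi$ of $K$ is supported on a branch.
\end{proposition}

\begin{proof}
Let $p=p_w$. If $0<\varphi(p)<1$, then
\[\varphi=\varphi(p)\varphi^{p}+\varphi(1-p)\varphi^{1-p}\]
is a proper convex combination of two elements of $K$ that differ at $p$. Hence $\varphi(p_w)\in\{0,1\}$ for all $w\in T_n$. Since $p_w=e_{w,w}+\sum_{j=1}^np_{w^\smallfrown j}$ and $\varphi(e_{w,w})=0$, the equality $\varphi(p_w)=1$ implies $\varphi(p_{w^\smallfrown j})=1$ for some $j$. Starting from $p_\emptyset=1$, we obtain the branch one letter at a time.
\end{proof}

\subsection{Limiting KMS states}
For $k\in\N$ and $S\subseteq\N$, put
\[\beta_k=\beta_0+\frac{1}{(2k)!},\qquad A_k=\{x\in T_n\,:\,(2k-1)!\leq|x|<(2k+1)!\},\]
and $A_S=\bigcup_{k\in S}A_k$. The sets $A_k$ are pairwise disjoint, and \eqref{EqMass} gives
\begin{equation}\label{EqShell}
\varphi_{\beta_k}(\chi_{A_k})=e^{-1/(2k)}-e^{-(2k+1)}\longrightarrow1.
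\end{equation}
The state space is weak$^*$-compact, so each nonprincipal ultrafilter $\cU$ on $\N$ defines a state
\[\psi_\cU=w^*\text{-}\lim_{k,\cU}\varphi_{\beta_k}.\]

\begin{lemma}\label{LemmaLimit}
The state $\psi_\cU$ belongs to $K$, and $\psi_\cU(\chi_{A_S})=1$ for all $S\in\cU$.
\end{lemma}

\begin{proof}
If $b$ is analytic, then $\sigma_{i\beta_k}(b)\to\sigma_{i\beta_0}(b)$ in norm. Therefore
\[\psi_\cU(ba)=\lim_{k,\cU}\varphi_{\beta_k}(a\sigma_{i\beta_k}(b))=\psi_\cU(a\sigma_{i\beta_0}(b))\]
for all $a$. The second assertion follows from \eqref{EqShell}, since $\chi_{A_k}\leq\chi_{A_S}\leq1$ for $k\in S$.
\end{proof}

\subsection{Precise cardinality along each branch}

\begin{proposition}\label{PropCount}
Every $\bar x\in[T_n]$ supports exactly $2^{2^{\aleph_0}}$ extreme points of $K$.
\end{proposition}

\begin{proof}
For a nonprincipal ultrafilter $\cU$ on $\N$, let
\[K_\cU=\{\varphi\in K\,:\,\varphi(p_{\bar x|m})=\varphi(\chi_{A_S})=1\text{ for all }m\in\N\text{ and }S\in\cU\}.\]
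States take values in $[0,1]$ on projections, so $K_\cU$ is a weak$^*$-closed face of $K$.

This face is nonempty. Indeed, fix $m$ and let $q=p_{\bar x|m}$. By \eqref{EqMass}, $\psi_\cU(q)=n^{-m}>0$, so Lemmas \ref{LemmaCut} and \ref{LemmaLimit} give a state $\rho_m=(\psi_\cU)^q\in K$. It takes the value $1$ at $p_{\bar x|1},\ldots,p_{\bar x|m}$. It also takes the value $1$ at $\chi_{A_S}$ for every $S\in\cU$, because
\[0\leq\psi_\cU((1-\chi_{A_S})q)\leq\psi_\cU(1-\chi_{A_S})=0.\]
Hence any weak$^*$ cluster point of $(\rho_m)_m$ lies in $K_\cU$.

By the Krein--Milman theorem, $K_\cU$ has an extreme point. That point is supported on $\bar x$, and it is extreme in $K$ because $K_\cU$ is a face. If $\cU\neq\cV$, choose $S\in\cU$ with $\N\setminus S\in\cV$. No state takes the value $1$ at both of the orthogonal projections $\chi_{A_S}$ and $\chi_{A_{\N\setminus S}}$, so $K_\cU\cap K_\cV=\emptyset$. The $2^{2^{\aleph_0}}$ nonprincipal ultrafilters therefore give distinct extreme points.

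For the upper bound, an operator is determined by its countably many entries, so $\cstu(T_n)$ has at most $2^{\aleph_0}$ elements. Hence there are at most $2^{2^{\aleph_0}}$ functions $\cstu(T_n)\to\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Lemma \ref{LemmaUnits} excludes $\beta<\log(n)$, and Proposition \ref{PropGibbs} settles $\beta>\log(n)$. For $\beta=\log(n)$, KMS states exist by Lemma \ref{LemmaLimit} and vanish on the compacts by Lemma \ref{LemmaUnits}. The assertions about extreme states are Propositions \ref{PropBranch} and \ref{PropCount}.
\end{proof}

\section{Applications: Chaotic convergence}\label{SectionAppl}

By Lemma \ref{LemmaLimit}, the limits $\psi_\cU$ are pairwise distinct, which already contains \cite[Theorem 5.15]{BE}. This part of the argument does not depend on the tree.

\begin{theorem}
Let $X$ be a u.l.f.\ metric space, let $h\colon X\to\R$ be coarse, and put $Z(\beta)=\sum_{x\in X}e^{-\beta h(x)}$. Suppose $\beta_0\in\R$ satisfies $Z(\beta_0)=\infty$ and $Z(\beta)<\infty$ for all $\beta>\beta_0$. Then the Gibbs states
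\[\varphi_\beta(a)=\frac1{Z(\beta)}\sum_{x\in X}e^{-\beta h(x)}a_{x,x}\]
have exactly $2^{2^{\aleph_0}}$ weak$^*$ cluster points as $\beta\to\beta_0^+$, and $\cstu(X)$ has exactly $2^{2^{\aleph_0}}$ extreme $(\sigma_h,\beta_0)$-KMS states.
\end{theorem}

\begin{proof}
The computation \eqref{EqGibbsKMS}, with $h$ in place of word length, shows that $\varphi_\beta$ is $(\sigma_h,\beta)$-KMS. By Fatou's lemma, $Z(\beta)\to\infty$ as $\beta\to\beta_0^+$, so $\varphi_\beta(\chi_F)\to0$ for every finite $F\subseteq X$. We choose $\beta_k$ and finite sets $A_k$ recursively. Given $F=\bigcup_{j<k}A_j$, take $\beta_k\in(\beta_0,\beta_0+1/k)$ with $\varphi_{\beta_k}(\chi_F)<1/k$, and then a finite $A_k\subseteq X\setminus F$ with $\varphi_{\beta_k}(\chi_{A_k})>1-1/k$.

Define $A_S$ and $\psi_\cU$ as before. The proof of Lemma \ref{LemmaLimit} shows that $\psi_\cU$ is a $(\sigma_h,\beta_0)$-KMS state with value $1$ at $\chi_{A_S}$ for all $S\in\cU$. The KMS states with this property form a closed face, and distinct ultrafilters give disjoint faces. This yields $2^{2^{\aleph_0}}$ cluster points and, by the Krein--Milman theorem, as many extreme states. Since $X$ is countable, the upper bound follows as in Proposition \ref{PropCount}.
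\end{proof}

\begin{remark}
We never used the general theorem that a KMS state on $\cstu(X)$ factors through the expectation $E\colon\cstu(X)\to\ell_\infty(X)$ onto the diagonal (\cite[Theorem 1.5]{BE}). Its proof can also be shortened, by applying the partition argument of \cite{BE} to the whole space at once. Let $\varphi$ be a $(\sigma_h,\beta)$-KMS state and let $a$ have propagation at most $r$. As $X$ is u.l.f., a greedy coloring partitions it into finitely many sets $X_j$, in each of which distinct points are more than $r$ apart. The flow fixes each $\chi_{X_j}$, so the KMS condition gives
\[\varphi(a)=\sum_j\varphi(\chi_{X_j}\chi_{X_j}a)=\sum_j\varphi(\chi_{X_j}a\chi_{X_j})=\varphi(E(a)).\]
By density, $\varphi=\varphi\circ E$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Braga}
B.~M. Braga, \emph{Dynamical \cstar-algebras and coarse geometry}, arXiv:2609.39762 (2026).

\bibitem{BBE}
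B.~M. Braga, A.~Buss, and R.~Exel, \emph{Flows on uniform Roe algebras}, J. Inst. Math. Jussieu \textbf{25} (2026), no.~3, 1393--1439.

\bibitem{BE}
B.~M. Braga and R.~Exel, \emph{KMS states on uniform Roe algebras}, arXiv:2304.05873 (2023).

\bibitem{Chou69}
C.~Chou, \emph{On the size of the set of left invariant means on a semi-group}, Proc. Amer. Math. Soc. \textbf{23} (1969), 199--205.

\bibitem{Chou70}
C.~Chou, \emph{On topologically invariant means on a locally compact group}, Trans. Amer. Math. Soc. \textbf{151} (1970), 443--456.

\bibitem{Hopfensperger}
J.~Hopfensperger, \emph{Counting topologically invariant means on $L_\infty(G)$ and $VN(G)$ with ultrafilters}, arXiv:1906.09706 (2019).

\bibitem{LN}
M.~Laca and S.~Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. \textbf{211} (2004), 457--482.

\bibitem{Pospisil}
B.~Posp\'{\i}\v{s}il, \emph{Remark on bicompact spaces}, Ann. of Math. (2) \textbf{38} (1937), 845--846.

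\bibitem{Roe}
J.~Roe, \emph{An index theorem on open manifolds. I}, J. Differential Geom. \textbf{27} (1988), 87--113.

\end{thebibliography}

\end{document}
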